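\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dm}{\,\mathrm{d}\mu}
\newcommand{\dv}{\,\mathrm{d}v}
\newcommand{\dw}{\,\mathrm{d}\omega}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Non-negative scalar curvature confines the center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that non-negative scalar curvature restricts not only the sign of the mass of a body but also the position of its center of mass. For every compact, orientable $3$-manifold with non-negative scalar curvature whose boundary has positive Gauss and mean curvature, we bound the first moment of the Brown--York energy by a universal multiple of the mass times the largest radius of curvature of the Euclidean image of the boundary. This strengthens the theorem of Shi and Tam. Up to a quadratic error, which cannot be removed, the center of mass lies in the convex body bounded by this image. As applications, we solve the fill-in problem to first order at every strictly convex surface in $\RR^3$ and prove a convex hull property for the Hamiltonian center of mass.
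\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be an asymptotically flat Riemannian $3$-manifold, viewed as time-symmetric initial data for the Einstein equations. Non-negativity of the energy density then amounts to $R\geq0$, where $R$ is the scalar curvature. We use a bar for quantities that refer to the Euclidean metric $\bar g$. Given a symmetric two-tensor $k$, an affine function $V$, and a closed surface $\Sigma\subset\RR^3$ with outward normal $\nu$, let
\begin{equation}\label{flux}
\mathcal U_\Sigma(k,V)=\int_\Sigma\big[V\,(\Div k-\mathrm d\tr k)(\nu)-k(\nabla V,\nu)+(\tr k)\,\partial_\nu V\big]\dm,
\end{equation}
where all operations are Euclidean. The mass $m$ of R.~Arnowitt, S.~Deser, and C.~W.~Misner \cite{ADM} and the Hamiltonian center of mass $C$ of T.~Regge and C.~Teitelboim \cite{RT} and R.~Beig and N.~\'O~Murchadha \cite{BO} are characterized by
\begin{equation}\label{charges}
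16\,\pi\,m\,V(C)=\lim_{\lambda\to\infty}\mathcal U_{S_\lambda(0)}(g-\bar g,V)\qquad\text{for every affine function $V$,}
\end{equation}
provided these limits exist and $m\neq0$.

Much work has gone into recovering $C$ from the geometry of $(M,g)$. G.~Huisken and S.-T.~Yau \cite{HY} have proposed the barycenters of large constant mean curvature spheres for this purpose. M.~Eichmair and T.~Koerber \cite{EK} have asked whether a quasi-local mass sees the center of mass. They consider the Hawking mass and the foliation by its area-constrained critical points, first constructed by T.~Lamm, J.~Metzger, and F.~Schulze \cite{LMS}. They prove that the barycenters of the leaves converge to $C$ if the scalar curvature is sufficiently symmetric, and that they may diverge otherwise.

These results identify different definitions of the center. They do not say where the center is. In Newtonian gravity, a non-negative density has two consequences: the mass is non-negative, and the center of mass lies in the convex hull of the matter. The relativistic counterpart of the first statement is the positive mass theorem of R.~Schoen and S.-T.~Yau \cite{SY} and E.~Witten \cite{Witten}. The goal of this paper is to prove a counterpart of the second. The difficulty is that the gravitational field contributes to both $m$ and $C$ while having no local density. Moreover, L.-H.~Huang, R.~Schoen, and M.-T.~Wang \cite{HSW} have shown that the center of mass of vacuum data can be moved at will by arbitrarily small perturbations. A meaningful statement must therefore refer to the size of a body.

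Throughout, $\Sigma\subset\RR^3$ is a smooth, closed, connected surface with Gauss curvature $K>0$ and mean curvature $\bar H$. We denote by $D$ the compact convex body bounded by $\Sigma$ and by $r(\Sigma)$ the largest principal radius of curvature of $\Sigma$. A \emph{fill-in} of $\Sigma$ is a compact, connected, orientable Riemannian $3$-manifold $(\Omega,g)$ with $R\geq0$ whose boundary is identified isometrically with $\Sigma$ and has positive outward mean curvature $H$. By the solution of the Weyl problem \cite{Nirenberg}, every metric of positive curvature on the sphere is induced on such a surface $\Sigma$, which is unique up to rigid motion. The mass of J.~D.~Brown and J.~W.~York \cite{BY} and, if this mass is non-zero, the associated center of mass are
\[
m_{BY}=\frac1{8\,\pi}\int_\Sigma(\bar H-H)\dm\qquad\text{and}\qquad C_{BY}=\frac1{8\,\pi\,m_{BY}}\int_\Sigma(\bar H-H)\,x\dm .
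\]
The point $C_{BY}$ is the time-symmetric case of the quasi-local center of mass of P.-N.~Chen, M.-T.~Wang, and S.-T.~Yau \cite{CWY}. For its relation to $C$ along large spheres, see \cite{BLP,CWY}. We recall the quasi-local form of the positive mass theorem.

\begin{thm}[Y.~Shi and L.-F.~Tam \cite{ST}]\label{shi tam}
Every fill-in of $\Sigma$ satisfies $m_{BY}\geq0$. Equality holds if and only if $(\Omega,g)$ is isometric to $D$.
\end{thm}

\subsection*{Outline of the results}
Our first result adds the center of mass to Theorem \ref{shi tam}. It involves no smallness assumption and no restriction on the topology of $\Omega$.

\begin{thm}\label{universal}
There is a universal constant $\Lambda>0$ such that, for every surface $\Sigma$ as above, every fill-in of $\Sigma$, and every $y\in D$,
\[
\bigg|\int_\Sigma(\bar H-H)\,(x-y)\dm\bigg|\leq\Lambda\,r(\Sigma)\int_\Sigma(\bar H-H)\dm .
\]
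In particular, $|C_{BY}-y|\leq\Lambda\,r(\Sigma)$ unless $(\Omega,g)$ is isometric to $D$.
\end{thm}

For the unit sphere, Theorem \ref{universal} improves the bound $\int_\Sigma H\dm\leq8\,\pi$ of Shi and Tam to
\[
\int_\Sigma H\dm+\Lambda^{-1}\,\bigg|\int_\Sigma H\,x\dm\bigg|\leq8\,\pi .
\]
Note that $\bar H-H$ may change sign, and that $m_{BY}$ may be arbitrarily small compared to the $L^1$-norm of $\bar H-H$.

Our second result identifies the region to which the center of mass is confined, up to a quadratic error. It is the body itself.

\begin{thm}\label{sharp}
Let $\eta>0$. There is $c>0$, depending only on $\eta$, a lower bound for the inradius of $D$, and an upper bound for the diameter of $D$, with the following property. For every fill-in of $\Sigma$, every continuous function $H_*\leq H$, and every affine function $V$ with $|\nabla V|=1$ and $\min_DV=\eta$,
\begin{equation}\label{main inequality}
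\int_\Sigma V\,(\bar H-H_*)\dm\geq-c\int_\Sigma(\bar H-H_*)^2\dm .
\end{equation}
In particular, if $m_{BY}>0$, then
\begin{equation}\label{distance}
\dist(C_{BY},D)\leq\eta+\frac{c}{8\,\pi\,m_{BY}}\int_\Sigma(\bar H-H)^2\dm .
\end{equation}
\end{thm}

The error term cannot be dropped, even for metrics close to the Euclidean one.

\begin{thm}\label{example}
Let $y\in\RR^3$ with $|y|\leq2$. There is a sequence of scalar-flat fill-ins of the unit sphere with $m_{BY}>0$ that converges smoothly to the Euclidean unit ball and along which $C_{BY}\to y$.
\end{thm}

In the second part of the paper, we give two applications. The first concerns the problem, going back to R.~Bartnik \cite{BartnikICM} and M.~Gromov \cite{Gromov}, of deciding which metrics and mean curvatures on a surface are induced by a compact manifold with $R\geq0$. For earlier work on this problem, see \cite{Jauregui,JMT,MM,FHH}. We solve it to first order at the Euclidean data. Let
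\[
\mathcal C=\{(t,t\,y):t\geq0\text{ and }y\in D\}\subset\RR\times\RR^3 .
\]

\begin{thm}\label{fill in}
Let $f\in C^\infty(\Sigma)$ and $Q=\big(\int_\Sigma f\dm,\int_\Sigma f\,x\dm\big)$.
\begin{itemize}
\item[$\circ$] If $Q$ lies in the interior of $\mathcal C$, then, for every sufficiently small $\epsilon>0$, there is a fill-in of $\Sigma$ with $H\geq\bar H-\epsilon\,f$.
\item[$\circ$] If $Q\notin\mathcal C$, then, for every sufficiently small $\epsilon>0$, there is no such fill-in.
\end{itemize}
\end{thm}

Thus, to first order, the center of mass is an obstruction to the existence of fill-ins, and it is the only one besides the mass.

\begin{rema}
Consider the unit sphere with the function $2-\epsilon\,(1+\alpha\,x^3)$, where $\alpha\in\RR$. For small $\epsilon>0$, there is a fill-in with at least this mean curvature if $|\alpha|<3$, and there is none if $|\alpha|>3$. For every $\alpha$, the Brown--York mass of these data is $\epsilon/2$ and their Hawking mass is $\epsilon/2+O(\epsilon^2)$. By the work of G.~Huisken and T.~Ilmanen \cite{HI}, every asymptotically flat extension with $R\geq0$ and outward-minimizing boundary therefore has positive mass. The obstruction for $|\alpha|>3$ is not visible in any of these masses.
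\end{rema}

The second application concerns the Hamiltonian center of mass of manifolds asymptotic to Schwarzschild, the class studied in \cite{EK}.

\begin{thm}\label{hamiltonian}
Suppose that the origin lies in the interior of $D$ and let $\eta>0$. There are $\epsilon_0>0$ and $c>0$ with the following property. Let $(M,g)$ be a complete, connected, orientable Riemannian $3$-manifold with $R\geq0$ such that the complement of a bounded open subset of $M$ is diffeomorphic to the closure of $\RR^3\setminus D$. Suppose that, in this chart, $R=0$ and
\[
g=\Big(1+\frac m{2\,|x|}\Big)^4\,\bar g+\sigma\qquad\text{with}\qquad m+\sum_{|J|\leq3}\sup\,|x|^{2+|J|}\,|\partial_J\sigma|\leq\epsilon
\]
where $m>0$ and $\epsilon\leq\epsilon_0$. Then
\[
\dist(C,D)\leq\eta+c\,m^{-1}\,\epsilon^2 .
\]
\end{thm}

In the Newtonian regime, where $\epsilon=O(m)$ and $m\to0$, every limit point of $C$ therefore lies in $D$. The geometry inside $D$ is arbitrary and may contain black holes. Theorem \ref{hamiltonian} complements the gluing theorems of S.~Czimek and I.~Rodnianski \cite{CR} and Y.~Mao, S.-J.~Oh, and Z.~Tao \cite{MOT}, where it is assumed that the change in energy dominates the change in the center of mass.

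To our knowledge, no inequality of the type in Theorems \ref{universal} and \ref{sharp} has been known. The closest results are weighted versions of Theorem \ref{shi tam}. The inequality of S.~Lu and P.~Miao \cite{LM} is weighted by the static potential of Schwarzschild. Its proof uses that this potential increases in the outward direction, which no affine function does. The vector-valued inequalities of M.-T.~Wang and S.-T.~Yau \cite{WY} and Y.~Shi and L.-F.~Tam \cite{ST2} compare with hyperbolic space and become a scalar inequality in the Euclidean limit.

We leave several questions open. We do not determine the optimal constant $\Lambda$, which is at least $2$ by Theorem \ref{example}. We do not decide the case $Q\in\partial\mathcal C$ of Theorem \ref{fill in}. We treat only time-symmetric data in dimension three, and our results do not concern the barycenters of the Willmore foliation.

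\subsection*{Outline of the paper}
The natural way to prove \eqref{main inequality} would be to attach an asymptotically flat end to $\Omega$ and to weight a formula for its mass by $V$. This fails because $V$ is negative on a half-space. Instead, we replace $D$ by $\Omega$ inside a large flat torus, in the spirit of J.~Lohkamp \cite{Lohkamp}, and replace $V$ by a positive periodic function $\phi$ of the height that agrees with $V$ on $D$.

We then use the level set method of D.~Stern \cite{Stern} and H.~Bray, D.~Kazaras, M.~Khuri, and D.~Stern \cite{BKKS}. It has been applied to manifolds with corners by S.~Hirsch, P.~Miao, and T.-Y.~Tsang \cite{HMT}, to quasi-local mass by A.~Alaee, M.~Khuri, and S.-T.~Yau \cite{AKY}, and to $p$-harmonic functions by V.~Agostiniani, C.~Mantegazza, L.~Mazzieri, and F.~Oronzio \cite{AMMO}. A weight that is constant on the level sets is compatible with the Gauss--Bonnet theorem, but it produces an error term involving $\phi''$. This term is large just below $D$, where $\phi$ has to turn around quickly to stay positive.

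The main observation is that this error has a favorable sign if the level sets are nearly minimal. We therefore use a function that is $(1+\delta)$-harmonic where its gradient is close to one. To leading order in $\delta$, the error is then the product of $-\phi''$ with the area excess of the level sets. Where $\phi$ is convex, this helps. Where $\phi$ is concave, we are free to make $\phi$ large. This is carried out in Section \ref{section sharp}.

In Section \ref{section universal}, we deduce Theorem \ref{universal} by absorbing the quadratic error into the dissipation of the flow used by Shi and Tam. Theorem \ref{example} is proved in Section \ref{section example}, and Theorems \ref{fill in} and \ref{hamiltonian} in Section \ref{section applications}. The appendices contain the level set inequality, a topological reduction, and some linearized identities.

\section{Proof of Theorem \ref{sharp}}\label{section sharp}

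Throughout this section, we fix $\Theta\geq1$ and $\eta\in(0,1]$. We assume that $D$ contains a ball of radius $\Theta^{-1}$ and that
\begin{equation}\label{box}
D\subset\{x\in\RR^3:|x^1|\leq\Theta,\ |x^2|\leq\Theta,\ \eta\leq x^3\leq\Theta\}.
\end{equation}
Let $(\Omega,g)$ be a fill-in of $\Sigma$ that contains no non-separating embedded sphere. For later use, we allow $g$ to have a corner along a closed, two-sided surface in the interior of $\Omega$, provided the induced metrics and the mean curvatures of its two sides agree. Let $H_*\leq H$ be continuous and
\[
\epsilon=\|\bar H-H_*\|_{L^2(\Sigma)}.
\]

\begin{prop}\label{key}
There is $c>0$ depending only on $\Theta$ and $\eta$ such that
\[
\int_\Sigma x^3\,(\bar H-H_*)\dm\geq-c\,\epsilon^2 .
\]
\end{prop}

By the Cauchy--Schwarz inequality, it suffices to prove this when $\epsilon$ is smaller than a constant that depends only on $\Theta$ and $\eta$.

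Let $L=4\,\Theta$. We introduce two parameters $\ell\geq2\,\Theta+4$ and $\delta\in(0,1)$, which will be fixed in terms of $\Theta$ and $\eta$ at the end of the proof. Until then, $c$ denotes constants that depend only on $\Theta,\,\eta,\,\ell$, and $\delta$. The same goes for the meaning of ``$\epsilon$ is small''. We stress that none of these depends on $(\Omega,g)$.

Consider the flat torus $T=(\RR/L\ZZ)^2\times\RR/\ell\ZZ$ and let
\[
U=T\setminus D\qquad\text{and}\qquad N=U\cup\Omega .
\]
The closed, orientable manifold $N$ carries a Lipschitz metric. It is the connected sum of $T$ and a manifold without $S^2\times S^1$ summands, so it contains no non-separating sphere. Since $D$ is convex, the constants in the Poincar\'e inequality on $U$ and in the embeddings $H^1(U)\subset L^4(U)$ and $H^1(U)\to L^4(\Sigma)$ depend only on $\Theta$ and $\ell$.

Choose a smooth function $\theta:[0,\infty)\to[\delta,1]$ with $\theta=\delta$ on $[1/2,2]$ and $\theta=1$ outside $[1/4,4]$. Define $a>0$ and, up to an additive constant, $\Psi$ by
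\begin{equation}\label{a def}
s\,a'(s)=(\theta(s)-1)\,a(s),\qquad a(1)=1,\qquad\text{and}\qquad\Psi'=\theta/a .
\end{equation}
The function $a$ is constant near $0$ and near $\infty$, and the derivative of the map $p\mapsto a(|p|)\,p$ has eigenvalues $a,\,a,\,\theta\,a$. Consequently,
\begin{equation}\label{pde}
\Div(a(s)\,\nabla u)=0,\qquad\text{where}\qquad s=|\nabla u|,
\end{equation}
is the Euler--Lagrange equation of a smooth, uniformly convex integrand with bounded Hessian. Where $u$ is smooth and $s>0$, we let
\[
e=s^{-1}\,\big(|\nabla^2u|^2-(\Delta u)^2\big).
\]
We set $e=0$ where $s=0$, and use the same convention for $s^{-1}\,|\nabla^2u|^2$. By \eqref{e formula} below, solutions of \eqref{pde} satisfy
\begin{equation}\label{e bounds}
e\geq\delta\,s^{-1}\,|\nabla^2u|^2\qquad\text{and}\qquad s^{-1}\,e\geq|h|^2+2\,s^{-2}\,|\nabla^\top s|^2 .
\end{equation}
Here, $h$ is the second fundamental form of the level sets of $u$ and $\nabla^\top$ is the gradient along them.

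Let $u_0:N\to\RR/\ell\ZZ$ be equal to $x^3$ on $U$ and to a real-valued Lipschitz extension of $x^3|_\Sigma$ on $\Omega$.

\begin{lem}\label{existence}
There is a weak solution $u:N\to\RR/\ell\ZZ$ of \eqref{pde} of class $C^1$ such that $v=u-u_0$ is real-valued and has mean zero on $U$. This solution is smooth in $U$. For every smooth function $\phi:\RR/\ell\ZZ\to[0,\infty)$,
\begin{equation}\label{weighted}
\int_U\phi(u)\,e\dv\leq2\int_\Sigma\phi(u)\,s\,(\bar H-H_*)\dm+2\int_N\phi''(u)\,\Psi(s)\,a(s)\,s^2\dv .
\end{equation}
\end{lem}

\begin{proof}
We mollify the corners as in \cite[\S3]{Miao}. This gives smooth metrics $g_j$ on $N$ that are uniformly Lipschitz, converge uniformly to the given metric, and agree with it outside shrinking neighborhoods of the corners. By \cite[Proposition 3.1]{Miao}, their scalar curvatures satisfy
\[
R_j\,\mathrm dv_j\to R\,\mathrm dv+2\,(H-\bar H)\,\mathrm d\mu|_\Sigma
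\]
weakly as measures, with bounded total variation. An interior corner does not contribute to the limit.

Minimizing the convex energy, we obtain solutions $u_j=u_0+v_j$ of \eqref{pde} with respect to $g_j$, where $v_j$ has mean zero on $U$. By the regularity theory for uniformly elliptic equations in divergence form \cite[Chapter 4]{LU}, the maps $u_j$ are smooth and bounded in $C^{1,\alpha}$ for some $\alpha>0$. A subsequence converges to a weak solution $u$ in $C^1(N)$ and smoothly on compact subsets of $U$.

We apply Lemma \ref{level set lemma} to $u_j$, discard the non-negative contribution of $e$ on $\Omega$, and let $j\to\infty$. Since $R\geq0$ and $H\geq H_*$, the assertion follows from Fatou's lemma.
\end{proof}

Testing \eqref{pde} with $\phi'(u)$ gives $\int_N\phi''(u)\,a(s)\,s^2\dv=0$. Hence \eqref{weighted} does not depend on the additive constant in $\Psi$. We abbreviate
\[
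\mathcal E=\int_Us^{-1}\,|\nabla^2u|^2\dv .
\]

\begin{lem}\label{a priori}
If $\epsilon$ is small, then $\mathcal E\leq c\,\epsilon$ and
\[
\|v\|_{H^1(U)}+\|v\|_{L^2(\Sigma)}+\|s-1\|_{L^2(\Sigma)}\leq c\,\mathcal E^{1/2}.
\]
\end{lem}

\begin{proof}
Let $W=s^{-1/2}\,\nabla u$ on $U$, so that $s=|W|^2$ and $\nabla u=|W|\,W$. Using \eqref{weighted} with $\phi=1$ and \eqref{e bounds}, we obtain
\begin{equation}\label{unweighted}
\delta\,\mathcal E\leq2\,\epsilon\,\|W\|_{L^4(\Sigma)}^2 .
\end{equation}
In particular, $\mathcal E<\infty$. Approximating $W$ by $(s^2+\kappa)^{-1/4}\,\nabla u$ with $\kappa\searrow0$, we see that $W\in H^1(U)$ and $\|\nabla W\|^2_{L^2(U)}\leq c\,\mathcal E$. Let $\xi\in\RR^3$ be the mean of $W$ on $U$ and $\beta=\|W-\xi\|_{H^1(U)}$. By the Poincar\'e and trace inequalities,
\[
\beta^2\leq c\,\mathcal E\leq c\,\epsilon\,(|\xi|^2+\beta^2).
\]
If $\epsilon$ is small, it follows that $\beta^2\leq c\,\epsilon\,|\xi|^2$.

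By \eqref{box}, for each $i=1,\,2,\,3$, half of $T$ is foliated by closed geodesics in direction $e_i$ that are disjoint from $D$. Along each of them, $\partial_iv$ has mean zero. Since $\nabla v=|W|\,W-e_3$, we conclude that
\[
\big|\,|\xi|\,\xi-e_3\big|\leq c\,\beta\,(|\xi|+\beta)\leq c\,\epsilon^{1/2}\,|\xi|^2 .
\]
For small $\epsilon$, this gives first $|\xi|\leq2$ and then $|\xi-e_3|\leq c\,\beta$. Thus $\|W-e_3\|_{H^1(U)}^2\leq c\,\mathcal E\leq c\,\epsilon$. The assertion now follows from
\[
|\nabla v|+|s-1|\leq c\,|W-e_3|\,(1+|W|)
\]
and the Sobolev, Poincar\'e, and trace inequalities.
\end{proof}

Consider the flat slab $B=T\setminus\{3\,\eta/4<x^3<\Theta+1/2\}$. Its distance to $D$ is at least $\eta/4$. By Lemma \ref{a priori}, the interior estimates for \eqref{pde} in $U$, and interpolation,
\begin{equation}\label{slab}
\|v\|_{C^2(B)}=o(1)
\end{equation}
as $\epsilon\to0$, uniformly in $(\Omega,g)$. On $N\setminus B$, the map $u$ lifts to a real-valued function. By \eqref{slab} and the maximum principle,
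\begin{equation}\label{range}
\eta/2<u<\Theta+1\qquad\text{on }N\setminus B
\end{equation}
if $\epsilon$ is small. Let $I\subset\RR/\ell\ZZ$ be the complement of the arc $(\eta/2,\Theta+1)$. For every $t\in I$, the level set $\Sigma_t=u^{-1}(t)$ is then contained in $B$. It is a graph over $(\RR/L\ZZ)^2$ with gradient $o(1)$, and $s=1+o(1)$ on $\Sigma_t$.

In particular, $a(s)\,s=s^\delta$ on $\Sigma_t$. By \eqref{pde}, the flux $\int_{\Sigma_t}s^\delta\dm$ does not depend on $t\in I$. We define $s_0>0$ by
\begin{equation}\label{s0}
s_0^\delta\,L^2=\int_{\Sigma_t}s^\delta\dm
\end{equation}
and note that $s_0=1+o(1)$ as $\epsilon\to0$. We normalize $\Psi$ by $\Psi(s_0)=0$ and let
\[
J(t)=\int_{\Sigma_t}\Psi(s)\,a(s)\,s\dm .
\]
The point of the following lemma is that the upper bound is of order $\delta$.

\begin{lem}\label{J lemma}
There is a universal constant $c_0>0$ such that, if $\epsilon$ is small, then, for every $t\in I$,
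\[
-c_0\,L^2\int_{\Sigma_t}\big(|h|^2+\delta\,|\nabla^\top s|^2\big)\dm\leq J(t)\leq c_0\,\delta\,L^2\int_{\Sigma_t}|\nabla^\top s|^2\dm .
\]
\end{lem}

\begin{proof}
In this proof, the constants implicit in the $O$-notation are universal. Let $\varrho=s/s_0$ and $q=\delta^{-1}\,(\varrho^\delta-1)$. On $[1/2,2]$, we have $\Psi'(s)=\delta\,s^{1-\delta}$. By Taylor's theorem at $\varrho=1$,
\[
\Psi(s)\,a(s)\,s=s_0^2\,\delta\,\frac{\varrho^2-\varrho^\delta}{2-\delta}=s_0^2\,\delta\,q+O(\delta\,q^2).
\]
Let $X=|\Sigma_t|-L^2\geq0$ be the area excess of $\Sigma_t$. By \eqref{s0},
\[
\delta\int_{\Sigma_t}q\dm=-X .
\]
Since $|\nabla^\top q|=O(|\nabla^\top s|)$, the Poincar\'e inequality on $\Sigma_t$ gives
\[
\int_{\Sigma_t}q^2\dm=O(L^2)\int_{\Sigma_t}|\nabla^\top s|^2\dm+O(\delta^{-2}\,L^{-2}\,X^2).
\]
Consequently,
\[
J(t)=-\big[s_0^2+O(\delta^{-1}\,L^{-2}\,X)\big]\,X+O(\delta\,L^2)\int_{\Sigma_t}|\nabla^\top s|^2\dm .
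\]
If $\epsilon$ is small, the expression in square brackets lies in $[1/2,2]$. Finally, $\Sigma_t$ is the graph of a function $f$ on $(\RR/L\ZZ)^2$ with $|\nabla f|\leq1$, and $\nabla f$ has mean zero. Hence
\[
0\leq X\leq\frac12\int|\nabla f|^2\leq\frac{L^2}{8\,\pi^2}\int|\nabla^2f|^2=O(L^2)\int_{\Sigma_t}|h|^2\dm .
\]
The assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\ell=2\,\Theta+4+16\,c_0\,L^2$. We round off the corners of the function $\dist(\,\cdot\,,\ell\ZZ)$ to obtain a smooth, even, positive function $\phi$ on $\RR/\ell\ZZ$ such that
\begin{itemize}
\item[$\circ$] $\phi(t)=t$ on $[\eta/2,\ell/2-1]$,
\item[$\circ$] $\phi''\geq0$ on $[-\eta/2,\eta/2]$,
\item[$\circ$] $\phi''\geq-2$ and $\phi\geq\ell/2-1$ on $[\ell/2-1,\ell/2+1]$.
\end{itemize}
Then $\phi''$ is supported in $I$ and $4\,c_0\,L^2\,\max\{-\phi'',0\}\leq\phi$. Next, we choose $\delta\in(0,1)$ so small that $4\,c_0\,\delta\,L^2\,|\phi''|\leq\phi$. These choices depend only on $\Theta$ and $\eta$.

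Suppose that $\epsilon$ is small. By Lemma \ref{J lemma} and \eqref{e bounds}, for every $t\in I$,
\[
2\,\phi''(t)\,J(t)\leq\frac12\,\phi(t)\int_{\Sigma_t}\big(|h|^2+|\nabla^\top s|^2\big)\dm\leq\frac12\,\phi(t)\int_{\Sigma_t}s^{-1}\,e\dm .
\]
By the co-area formula, the last term in \eqref{weighted} is therefore at most half of the left-hand side of \eqref{weighted}. By \eqref{range}, we have $\phi(u)=u=x^3+v$ and $|u\,s-x^3|\leq(\Theta+1)\,|s-1|+|v|$ on $\Sigma$. In conjunction with \eqref{e bounds} and Lemma \ref{a priori}, we obtain
\[
\frac{\delta\,\min\phi}{2}\,\mathcal E\leq2\int_\Sigma u\,s\,(\bar H-H_*)\dm\leq2\int_\Sigma x^3\,(\bar H-H_*)\dm+c\,\epsilon\,\mathcal E^{1/2}.
\]
The assertion follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
After a rigid motion, $V=x^3$ and \eqref{box} holds with $\min\{\eta,1\}$ in place of $\eta$ and a suitable $\Theta$. Let $(\Omega_j,g_j)$ be the fill-ins from Lemma \ref{topology} and $H_j$ their mean curvatures. We apply Proposition \ref{key} to $(\Omega_j,g_j)$ and the function $H_*-\max|H_j-H|$. Letting $j\to\infty$ gives \eqref{main inequality}.

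If $C_{BY}\notin D$, we may choose $V$ such that $V(C_{BY})=\eta-\dist(C_{BY},D)$. Since
\[
\int_\Sigma V\,(\bar H-H)\dm=8\,\pi\,m_{BY}\,V(C_{BY}),
\]
we obtain \eqref{distance}.
\end{proof}

\section{Proof of Theorem \ref{universal}}\label{section universal}

Given $t\geq0$, let $\Sigma^t$ be the outer parallel surface at distance $t$ from $\Sigma$ and $D^t$ the convex body that it bounds. Outside $D$, we write $\bar g=\mathrm dt^2+\gamma_t$. In this section, $\bar H$, $K$, $\Delta$, $\nu$, and $\mathrm d\mu$ refer to $\Sigma^t\subset\RR^3$.

Let $(\Omega,g)$ be a fill-in of $\Sigma$. We recall the following facts from \cite[Theorem 2.1, Lemma 4.2, and the proof of Theorem 4.1]{ST}, which build on the work of R.~Bartnik \cite{BartnikQS}. The problem
\begin{equation}\label{flow}
\bar H\,\partial_tw=w^2\,\Delta w+K\,(w-w^3)\qquad\text{and}\qquad w|_{t=0}=\bar H/H
\end{equation}
has a smooth, positive solution for all $t\geq0$. The metric $w^2\,\mathrm dt^2+\gamma_t$ is scalar-flat, and $\Sigma^t$ has mean curvature $H=\bar H/w$ with respect to it. Given an affine function $V$, let
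\[
E_V(t)=\int_{\Sigma^t}V\,(\bar H-H)\dm .
\]
Then $E_1(t)\geq0$ for all $t\geq0$.

The next identity is the flat case of a computation in \cite{LM}. We include the short proof.

\begin{lem}\label{monotonicity}
There holds
\[
E_V'(t)=-\int_{\Sigma^t}(V\,K+\bar H\,\partial_\nu V)\,w^{-1}\,(w-1)^2\dm .
\]
\end{lem}

\begin{proof}
Using $\partial_t(\bar H\,\mathrm d\mu)=2\,K\,\mathrm d\mu$ and \eqref{flow}, we find
\[
E_V'(t)=\int_{\Sigma^t}\big[(\bar H\,\partial_\nu V+2\,V\,K)\,(1-w^{-1})+V\,\Delta(w-1)+V\,K\,(w^{-1}-w)\big]\dm .
\]
Now integrate by parts and use that $\Delta V=-\bar H\,\partial_\nu V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
By scaling, we may assume that $r(\Sigma)=1$. By Lemma \ref{topology}, we may assume that $\Omega$ contains no non-separating sphere. By Blaschke's rolling theorem, $D$ is contained in a ball of radius $1$.

Let $\xi\in\RR^3$ be a unit vector and $V(x)=5+\bar g(\xi,x-y)$. For $t\in[0,2]$, we have $1\leq V\leq9$ on $D^t$, and the principal radii of curvature of $\Sigma^t$ lie in $(t,t+1]$. In particular, $\bar H\leq6\,K$ and $|V\,K+\bar H\,\partial_\nu V|\leq15\,K$.

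Lemma \ref{monotonicity}, applied to the constant function $1$, and the inequality $E_1(2)\geq0$ give
\[
\int_0^2\int_{\Sigma^t}K\,w^{-1}\,(w-1)^2\dm\,\mathrm dt\leq E_1(0).
\]
Applying Lemma \ref{monotonicity} to $V$, we conclude that
\begin{equation}\label{drift}
|E_V(t)-E_V(0)|\leq15\,E_1(0)\qquad\text{for all }t\in[0,2].
\end{equation}
Moreover, since $K\geq1/9$, there is $t\in[1,2]$ with
\begin{equation}\label{good time}
\int_{\Sigma^t}w^{-1}\,(w-1)^2\dm\leq9\,E_1(0).
\end{equation}

Fix this $t$ and let $H_*=\min\{H,2\,\bar H\}$ on $\Sigma^t$. Note that $\bar H\leq2$. Distinguishing the cases $w\geq1/2$ and $w<1/2$, we see that
\begin{equation}\label{truncation}
(\bar H-H_*)^2\leq8\,w^{-1}\,(w-1)^2\qquad\text{and}\qquad0\leq H-H_*\leq2\,w^{-1}\,(w-1)^2 .
\end{equation}
We attach the region between $\Sigma$ and $\Sigma^t$, with the metric $w^2\,\mathrm dt^2+\gamma_t$, to $\Omega$. The result is a fill-in of $\Sigma^t$ with a corner along $\Sigma$ across which the mean curvatures agree. The body $D^t$ contains a ball of radius $1$. After a rigid motion that turns $V$ into $x^3$, it satisfies \eqref{box} with $\eta=1$ and $\Theta=9$. By Proposition \ref{key}, \eqref{good time}, and \eqref{truncation},
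\[
E_V(t)=\int_{\Sigma^t}V\,(\bar H-H_*)\dm-\int_{\Sigma^t}V\,(H-H_*)\dm\geq-(72\,c+162)\,E_1(0),
\]
where $c$ is a universal constant. In conjunction with \eqref{drift}, we obtain
\[
\int_\Sigma(\bar H-H)\,\bar g(\xi,x-y)\dm=E_V(0)-5\,E_1(0)\geq-(72\,c+182)\,E_1(0).
\]
Since $\xi$ is arbitrary, the asserted inequality follows. The last statement follows from the equality case of Theorem \ref{shi tam}.
\end{proof}

\section{Proof of Theorem \ref{example}}\label{section example}

In this section, $\nabla$, $\Delta$, and $\mathrm d\omega$ refer to the unit sphere $S^2$. We denote the height function on $S^2$ by $z$ and use Mercator coordinates $(p,\vartheta)$. In these, $z=\tanh p$ and the round metric is $(\cosh p)^{-2}\,(\mathrm dp^2+\mathrm d\vartheta^2)$.

Let $f$ be a smooth function of $z$ that vanishes near the poles. For small $t>0$, let $\Omega_t\subset\RR^3$ be the domain bounded by the radial graph of $e^{t\,f}$. Define
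\[
P(p)=\int_0^p\sqrt{1+t^2\,|\nabla f|^2}=p+t^2\,\psi+O(t^3),\qquad\text{where}\qquad\frac{\mathrm d\psi}{\mathrm dp}=\frac12\,|\nabla f|^2 .
\]
The metric induced on $\partial\Omega_t$ is $e^{2\,t\,f}\,(\cosh p)^{-2}\,(\mathrm dP^2+\mathrm d\vartheta^2)$. Let $w>0$ be the harmonic function on $\Omega_t$ with boundary values given by
\begin{equation}\label{w boundary}
w^2=e^{-t\,f}\,\frac{\cosh p}{\cosh P}=e^{-t\,f}\,\big(1-t^2\,z\,\psi+O(t^3)\big).
\end{equation}
Then $w^4\,\bar g$ is scalar-flat. Since $P-p$ is constant near the poles, the coordinates $(P,\vartheta)$ define an isometry from the boundary of $(\Omega_t,w^4\,\bar g)$ to $S^2$. For small $t$, we thus obtain a fill-in of $S^2$, which converges smoothly to the unit ball as $t\to0$.

\begin{lem}\label{second order}
Let $b\in[0,1]$. As $t\to0$, these fill-ins satisfy
\[
\int_{S^2}(b+x^3)\,(2-H)\dm=t^2\,\bigg[\frac12\int_{S^2}(b+2\,z)\,|\nabla f|^2\dw+\mathcal R\bigg]+O(t^3),
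\]
where $|\mathcal R|$ is bounded by a universal multiple of $\|f\|_{L^2}\,\|f\|_{H^1}$.
\end{lem}

\begin{proof}
We use $\mathcal R$ for any term with this bound. Under the isometry above, $b+x^3$ corresponds to
\[
\tilde V=b+\tanh P=b+z+t^2\,(1-z^2)\,\psi+O(t^3).
\]
Let $\bar H_t$, $\bar\nu$, and $\mathrm d\bar\mu$ be the Euclidean mean curvature, normal, and area element of $\partial\Omega_t$. We have
\[
H\,\mathrm d\mu=(w^2\,\bar H_t+4\,w\,\partial_{\bar\nu}w)\,\mathrm d\bar\mu .
\]
The formulas for radial graphs give
\[
\bar H_t\,\mathrm d\bar\mu=e^{t\,f}\,(2-t\,\Delta f+O(t^3))\dw\qquad\text{and}\qquad\bar\nu^3\,\mathrm d\bar\mu=e^{2\,t\,f}\,(z-t\,\langle\nabla f,\nabla z\rangle)\dw .
\]
Using \eqref{w boundary} and $\Delta z=-2\,z$, we obtain
\begin{equation}\label{part one}
\int_{\partial\Omega_t}\tilde V\,w^2\,\bar H_t\,\mathrm d\bar\mu=8\,\pi\,b+2\,t\int_{S^2}z\,f\dw+t^2\int_{S^2}(2-4\,z^2-2\,b\,z)\,\psi\dw+O(t^3).
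\end{equation}

Let $V=b+e^{t\,f}\,z$ be the restriction of the affine function $b+x^3$ to $\partial\Omega_t$. Then
\[
\tilde V\,w-V=-\frac t2\,(b+3\,z)\,f+O(t^2)\qquad\text{and}\qquad\partial_{\bar\nu}w=-\frac t2\,\mathcal Nf+O(t^2),
\]
where $\mathcal N$ is the Dirichlet-to-Neumann operator of the unit ball. Expanding in spherical harmonics, we see that $\|\mathcal Nf\|_{L^2}\leq\|\nabla f\|_{L^2}$. By Green's identity and \eqref{w boundary},
\begin{equation}\label{part two}
\begin{aligned}
4\int_{\partial\Omega_t}\tilde V\,w\,\partial_{\bar\nu}w\,\mathrm d\bar\mu&=4\int_{\partial\Omega_t}(w-1)\,\bar\nu^3\,\mathrm d\bar\mu+t^2\,\mathcal R+O(t^3)\\
&=-2\,t\int_{S^2}z\,f\dw-2\,t^2\int_{S^2}z^2\,\psi\dw+t^2\,\mathcal R+O(t^3).
\end{aligned}
\end{equation}
Finally, note that $\mathrm d\omega=\mathrm dz\,\mathrm d\vartheta$,
\[
2-6\,z^2-2\,b\,z=\frac{\mathrm d}{\mathrm dz}\big[(1-z^2)\,(b+2\,z)\big],\qquad\text{and}\qquad(1-z^2)\,\frac{\mathrm d\psi}{\mathrm dz}=\frac12\,|\nabla f|^2 .
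\]
The assertion follows upon adding \eqref{part one} and \eqref{part two} and integrating by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By rotation and a diagonal argument, we may assume that $y=2\,z_0\,e_3$ with $|z_0|<1$. Let $f=\chi(z)\,\sin(n\,z)$, where $\chi\neq0$ is smooth and supported in a small interval around $z_0$. Note that $\|f\|_{L^2}=o(\|\nabla f\|_{L^2})$ as $n\to\infty$. We apply Lemma \ref{second order} with $b=0$ and $b=1$. If $n$ is large and then $t$ is small, we find that $m_{BY}>0$ and that $C_{BY}^3$ is as close as we like to
\[
2\,\bigg(\int_{S^2}|\nabla f|^2\dw\bigg)^{-1}\int_{S^2}z\,|\nabla f|^2\dw .
\]
The other components of $C_{BY}$ vanish by symmetry. The assertion follows by shrinking the support of $\chi$.
\end{proof}

\section{Proof of Theorem \ref{fill in} and Theorem \ref{hamiltonian}}\label{section applications}

We denote by $R'(k)$ and $H'(k)$ the linearizations at $\bar g$, in direction $k$, of the scalar curvature and of the mean curvature of $\Sigma$. We write $k^\top$ for the restriction of $k$ to $T\Sigma$. The identities that we need are collected in Appendix \ref{linear appendix}.

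\begin{proof}[Proof of Theorem \ref{fill in}]
First, suppose that $Q\notin\mathcal C$. Since $\mathcal C$ is a closed convex cone, there is an affine function $V$ with $V\geq0$ on $D$ and $\int_\Sigma V\,f\dm<0$. After a small perturbation and scaling, we may assume that $V>0$ on $D$ and $|\nabla V|=1$. If there is a fill-in with $H\geq\bar H-\epsilon\,f$, then Theorem \ref{sharp} gives
\[
\epsilon\int_\Sigma V\,f\dm\geq-c\,\epsilon^2\int_\Sigma f^2\dm .
\]
This is impossible for small $\epsilon>0$.

Now, suppose that $Q$ lies in the interior of $\mathcal C$. We claim that there is a smooth symmetric two-tensor $k$ on $D$ with
\begin{equation}\label{strict}
k^\top=0,\qquad R'(k)>0\text{ on }D,\qquad\text{and}\qquad H'(k)+f>0\text{ on }\Sigma .
\end{equation}
Granted this, $(D,\bar g+\epsilon\,k)$ is the required fill-in for all small $\epsilon>0$.

If the claim fails, the affine space $\{(R'(k),H'(k)+f):k^\top=0\}$ is disjoint from the open cone of pairs of positive functions in $C^0(D)\times C^0(\Sigma)$. By the Hahn--Banach theorem, there are non-negative Radon measures $\alpha$ on $D$ and $\beta$ on $\Sigma$, not both zero, with
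\[
\int_\Sigma f\,\mathrm d\beta\leq0\qquad\text{and}\qquad\int_DR'(k)\,\mathrm d\alpha+\int_\Sigma H'(k)\,\mathrm d\beta=0\quad\text{whenever }k^\top=0 .
\]
Testing with tensors supported in the interior of $D$, we find that $\nabla^2\alpha=(\Delta\alpha)\,\bar g$ there in the sense of distributions. Taking the trace gives $\nabla^2\alpha=0$. Hence $\alpha=V\,\mathrm dx+\alpha_\Sigma$, where $V$ is affine and non-negative on $D$ and $\alpha_\Sigma$ is supported in $\Sigma$. By Lemma \ref{linear lemma},
\[
\int_\Sigma R'(k)\,\mathrm d\alpha_\Sigma+\int_\Sigma H'(k)\,(\mathrm d\beta-2\,V\,\mathrm d\mu)=0\quad\text{whenever }k^\top=0 .
\]
Let $d$ be the distance to $\Sigma$ and $\zeta$ a smooth function supported near $\Sigma$. For $k=d^2\,\zeta\,\bar g$, we have $H'(k)=0$ and $R'(k)=-4\,\zeta$ on $\Sigma$. Thus $\alpha_\Sigma=0$. For $k=d\,\zeta\,\bar g$, we have $H'(k)=-\zeta$. Thus $\beta=2\,V\,\mathrm d\mu$.

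It follows that $V\neq0$ and $\int_\Sigma V\,f\dm\leq0$. However, $Q=(t,t\,y)$ where $t>0$ and $y$ lies in the interior of $D$, so that $\int_\Sigma V\,f\dm=t\,V(y)>0$. This contradiction proves \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hamiltonian}]
Let $k=g-\bar g$ and let $V$ be an affine function with $|\nabla V|=1$ and $\min_DV=\eta$. The constants below depend only on $D$ and $\eta$.

The metrics $g$ and $g-\sigma$ are both scalar-flat outside $D$. Hence $R'(\sigma)=O(\epsilon^2\,|x|^{-5})$, while $R'(k-\sigma)$ is a radial function of size $O(\epsilon^2\,|x|^{-4})$. The product of a radial function with a linear function integrates to zero over centered annuli. By Lemma \ref{linear lemma}, the limits in \eqref{charges} therefore exist, and
\begin{equation}\label{flux comparison}
\mathcal U_\Sigma(k,V)=16\,\pi\,m\,V(C)+O(\epsilon^2).
\end{equation}

By the perturbation theorem of L.~Nirenberg \cite{Nirenberg}, if $\epsilon_0$ is small, there is an isometric embedding $\operatorname{id}+Y$ of $(\Sigma,g^\top)$ into $\RR^3$ with $\|Y\|_{C^2(\Sigma)}=O(\epsilon)$. Let $\tilde\Sigma$ be its image and $\tilde H$ the Euclidean mean curvature of $\tilde\Sigma$. We extend $Y$ smoothly to $\RR^3$ and let $\tilde k=\mathcal L_Y\bar g$. Identifying $\Sigma$ and $\tilde\Sigma$, we have
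\[
(k-\tilde k)^\top=O(\epsilon^2),\qquad\tilde H-H=O(\epsilon),\qquad\text{and}\qquad\tilde H-H=-H'(k-\tilde k)+O(\epsilon^2),
\]
where $H$ is the mean cur-vature of $\Sigma$ with respect to $g$. Moreover, $\mathcal U_\Sigma(\tilde k,V)=0$ because $R'(\tilde k)=0$ on $D$. By Lemma \ref{linear lemma} and \eqref{flux comparison},
\begin{equation}\label{BY comparison}
\int_{\tilde\Sigma}V\,(\tilde H-H)\dm=\frac12\,\mathcal U_\Sigma(k-\tilde k,V)+O(\epsilon^2)=8\,\pi\,m\,V(C)+O(\epsilon^2).
\end{equation}

If $\epsilon_0$ is small, $\tilde\Sigma$ has positive Gauss curvature and the compact region of $M$ bounded by $\Sigma$ is a fill-in of $\tilde\Sigma$. The minimum of $V$ on $\tilde\Sigma$ is $\eta+O(\epsilon)$. Since the constant in Proposition \ref{key} depends only on the bounds in \eqref{box} and on the inradius, \eqref{main inequality} holds for $\tilde\Sigma$ and $V$ with a uniform constant. In conjunction with \eqref{BY comparison}, this gives $m\,V(C)\geq-c\,\epsilon^2$. If $C\notin D$, we choose $V$ such that $V(C)=\eta-\dist(C,D)$, and the assertion follows.
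\end{proof}

\appendix

\section{A weighted level set inequality}

The following lemma adapts the argument of D.~Stern \cite{Stern} to equation \eqref{pde} and to a weight. The functions $\theta$, $a$, and $\Psi$ are those in \eqref{a def}.

\begin{lem}\label{level set lemma}
Let $(N,g)$ be a smooth, closed, connected, orientable Riemannian $3$-manifold that contains no non-separating embedded sphere. Let $u:N\to\RR/\ell\ZZ$ be a smooth solution of \eqref{pde}. Then \eqref{e bounds} holds, and, for every smooth function $\phi:\RR/\ell\ZZ\to[0,\infty)$,
\[
\int_N\phi(u)\,(e+R\,s)\dv\leq2\int_N\phi''(u)\,\Psi(s)\,a(s)\,s^2\dv .
\]
\end{lem}

\begin{proof}
Where $s>0$, let $\nu=s^{-1}\,\nabla u$ and $u_{\nu\nu}=\nabla^2u(\nu,\nu)=\partial_\nu s$. In this proof, $K$ denotes the Gauss curvature of the level sets of $u$. Equation \eqref{pde} reads $\Delta u=(1-\theta)\,u_{\nu\nu}$, so that $s\,\tr h=-\theta\,u_{\nu\nu}$. Decomposing $\nabla^2u$, we find
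\begin{equation}\label{e formula}
s\,e=s^2\,|h|^2+2\,|\nabla^\top s|^2+(2\,\theta-\theta^2)\,u_{\nu\nu}^2 .
\end{equation}
Since $2\,\theta-\theta^2\geq\delta$, this implies \eqref{e bounds}. The vector field $Z=\nabla s-(\Delta u)\,\nu$ satisfies
\begin{equation}\label{Z relations}
g(Z,\nabla u)=\theta\,g(\nabla s,\nabla u)\qquad\text{and}\qquad0\leq g(Z,\nabla s)=|\nabla^\top s|^2+\theta\,u_{\nu\nu}^2\leq s\,e .
\end{equation}
The vector field $s\,Z=\nabla_{\nabla u}\nabla u-(\Delta u)\,\nabla u$ extends smoothly to $N$. By the Bochner formula,
\[
\Div(s\,Z)=|\nabla^2u|^2-(\Delta u)^2+\Ric(\nabla u,\nabla u).
\]
Combining this with \eqref{e formula}, \eqref{Z relations}, and the Gauss equation $2\,\Ric(\nu,\nu)=R-2\,K+(\tr h)^2-|h|^2$, we obtain
\begin{equation}\label{div Z}
2\,\Div Z=e+(R-2\,K)\,s .
\end{equation}

Given $\kappa>0$, let $s_\kappa=(s^2+\kappa)^{1/2}$ and consider the smooth vector field $Z_\kappa=s_\kappa^{-1}\,s\,Z$. Where $s>0$,
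\[
\Div Z_\kappa=\frac{s}{s_\kappa}\,\Div Z+\frac{\kappa}{s_\kappa^3}\,g(Z,\nabla s)=\frac{s\,e+\Ric(\nabla u,\nabla u)}{s_\kappa}-\frac{s^2}{s_\kappa^3}\,g(Z,\nabla s).
\]
By \eqref{Z relations}, it follows that
\begin{equation}\label{two bounds}
\Div Z_\kappa\geq\frac s{s_\kappa}\,\Div Z\qquad\text{and}\qquad\Div Z_\kappa\geq-s\,\max_N|\Ric| .
\end{equation}
The second inequality also holds where $s=0$, because $\Delta u=0$ there.

By \eqref{Z relations}, dominated convergence, $\Psi'=\theta/a$, and \eqref{pde},
\begin{equation}\label{limit}
\begin{aligned}
\lim_{\kappa\to0}\int_N\phi(u)\,\Div Z_\kappa\dv&=-\int_N\phi'(u)\,g\big(a(s)\,\nabla u,\nabla\Psi(s)\big)\dv\\
&=\int_N\phi''(u)\,\Psi(s)\,a(s)\,s^2\dv .
\end{aligned}
\end{equation}

Let $S$ be a component of a regular level set of $u$. The divergence-free vector field $a(s)\,\nabla u$ has positive flux through $S$, so $S$ does not separate $N$. Hence $S$ is not a sphere, and $\int_SK\dm\leq0$ by the Gauss--Bonnet theorem.

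Let $A\subset\RR/\ell\ZZ$ be an open neighborhood of the set of critical values of $u$. We use the first inequality in \eqref{two bounds} on $N\setminus u^{-1}(A)$ and the second one on $u^{-1}(A)$. By \eqref{div Z} and the co-area formula, twice the limit in \eqref{limit} is at least
\[
\int_{N\setminus u^{-1}(A)}\phi(u)\,(e+R\,s)\dv-2\,\max\phi\,\max_N|\Ric|\int_{u^{-1}(A)}s\dv .
\]
The set of critical values is compact and, by Sard's theorem, has measure zero. By the co-area formula, $s=0$ almost everywhere on its preimage. The assertion follows by shrinking $A$ to this set.
\end{proof}

\section{The topology of fill-ins}

The following reduction is a standard combination of known results; see \cite{MM} for related arguments.

\begin{lem}\label{topology}
Let $(\Omega,g)$ be a fill-in of $\Sigma$. There is a sequence of fill-ins $(\Omega_j,g_j)$ of $\Sigma$ that contain no non-separating embedded sphere and whose mean curvatures converge uniformly to $H$.
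\end{lem}

\begin{proof}
Let $w$ solve $-\Delta w=1$ in $\Omega$ with $w=0$ on $\partial\Omega$. For $t>0$, the metric $(1+t\,w)^4\,g$ has positive scalar curvature and induces the same metric on $\partial\Omega$. Its mean curvature converges to $H$ as $t\to0$. We may therefore assume that $R>0$. We will not change the metric near $\partial\Omega$ again.

Suppose that $\Omega$ contains a non-separating sphere. Since $H>0$, we may minimize area in its isotopy class using the theorem of W.~Meeks, L.~Simon, and S.-T.~Yau \cite{MSY}. This produces a non-separating, embedded, stable minimal sphere $S$ in the interior of $\Omega$. By stability, the Gauss equation, and $R>0$, the operator $-\Delta_S+K_S$ is positive.

C.~Mantoulidis and R.~Schoen \cite[\S1]{MS} show that there is then a metric of positive scalar curvature on $S\times[0,1]$ with minimal boundary that induces the given metric on one end and is a round cylinder near the other. We cut $\Omega$ along $S$. To each of the two new boundary components, we attach this collar and then a round hemisphere. At each of the resulting corners, both sides are minimal. The corners can therefore be smoothed while keeping the scalar curvature positive; see \cite{BH}.

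We obtain a fill-in whose first Betti number is smaller by one. After finitely many steps, no non-separating sphere remains.
\end{proof}

\section{Some linearized identities}\label{linear appendix}

In this appendix, all operations are Euclidean. We denote by $\bar h$ the second fundamental form of $\Sigma$.

\begin{lem}\label{linear lemma}
Let $k$ be a symmetric two-tensor and $V$ an affine function. The quantity $\mathcal U_\Sigma(k,V)$ is the flux through $\Sigma$ of a vector field with divergence $V\,R'(k)$. Moreover,
\[
\mathcal U_\Sigma(k,V)=\int_\Sigma\big[-2\,V\,H'(k)+\big\langle(\partial_\nu V)\,\bar g^\top-V\,\bar h,\,k^\top\big\rangle\big]\dm .
\]
In particular, if $k$ is defined on $D$ and $k^\top=0$, then
\[
\int_DV\,R'(k)\,\mathrm dx=-2\int_\Sigma V\,H'(k)\dm .
\]
\end{lem}

\begin{proof}
The first statement follows from $R'(k)=\Div\Div k-\Delta\tr k$ and $\nabla^2V=0$. Let $X$ be the tangential vector field dual to $k(\nu,\,\cdot\,)^\top$. The linearization of the mean curvature is given by
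\[
2\,H'(k)=(\mathrm d\tr k-\Div k)(\nu)-\Div_\Sigma X-\langle\bar h,k^\top\rangle .
\]
We insert this into \eqref{flux} and integrate the term $V\,\Div_\Sigma X$ by parts. Since $k(\nabla V,\nu)=\partial_XV+k(\nu,\nu)\,\partial_\nu V$, the asserted formula follows.
\end{proof}

\end{document}
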